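\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\md}{\operatorname{mod}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\numberwithin{equation}{section}

\begin{document}
\title{B\"ottcher's theorem in quasiregular dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that B\"ottcher's theorem does not extend to uniformly quasiregular maps in any dimension $n\geq 3$, even with topological conjugacies. We then prove that an asymptotic form of it does. Every superattracting fixed point has a Green function, and along almost every level of this function the rescaled map accumulates only on sequences of maps that Zorich maps linearize.
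\end{abstract}

\section{Introduction}

The iteration theory of analytic functions rests on normal forms at fixed points, for which see \cite{Milnor}. One of these is B\"ottcher's theorem: near a fixed point of local degree $d\geq 2$, an analytic function is conjugate to $z^d$. In higher dimensions the part of analytic functions is played by quasiregular maps \cite{Rickman}. Such a map is called uniformly quasiregular, or uqr, if the dilatations of its iterates are bounded. This class is due to Iwaniec and Martin \cite{IM}, and its dynamics is surveyed in \cite{Bergweiler} and \cite[Chapter 21]{IMbook}.

Hinkkanen, Martin and Mayer \cite{HMM} developed the local theory of uqr maps. They linearized attracting and repelling fixed points quasiconformally, and showed that the Leau--Fatou linearization has no such analogue. For fixed points in the branch set, which are called superattracting, there is a natural candidate for a normal form, namely the power maps of Mayer \cite{Mayer1,Mayer2}; see also \cite{BFN,FM}. Fletcher and Nicks \cite{FN} showed that infinity attracts for a quasiregular map of polynomial type whose degree exceeds its inner dilatation, and later studied the rate of attraction \cite{FN2}. In the plane, Fletcher and Fryer \cite{FF} found B\"ottcher coordinates for certain maps that are not uqr. As far as we know, it has remained open whether a uqr map in dimension $n\geq3$ must be conjugate to a power map near a superattracting fixed point. We answer this in the negative, and prove a substitute which holds for every such fixed point.

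We always place the fixed point at infinity. A \emph{superattracting germ} is a self-map $f$ of a domain $U\subset\overline{\R^n}$ containing $\infty$, all of whose iterates are $K$-quasimeromorphic for one $K$, such that $f(\infty)=\infty$ and the local index $d=i(\infty,f)$ is at least $2$. Every non-injective uqr map of polynomial type is an example. Two germs are \emph{conjugate near infinity} if $h\circ f=g\circ h$ near $\infty$ for some homeomorphism $h$ between neighbourhoods of $\infty$ that fixes $\infty$. No regularity is asked of $h$.

A \emph{Zorich map} is a quasiregular map $Z$ of $\R^n$ onto $\R^n\setminus\{0\}$ whose fibres are the orbits of a discrete group $\Gamma$ of sense-preserving isometries. Here $\Gamma$ is required to preserve the last coordinate $\xi_n$ and to act cocompactly on $\{\xi_n=0\}$, and $Z(\xi)\to\infty$ as $\xi_n\to+\infty$. Let $A$ be a sense-preserving similarity with $A\Gamma A^{-1}\subset\Gamma$ and $A(\xi)_n=\lambda\xi_n$, where $\lambda>1$. Then
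\begin{equation}\label{power}
P\circ Z=Z\circ A
\end{equation}
defines a uqr map $P$ of polynomial type, and these are the \emph{power maps}. In the plane, the exponential function yields $z^d$ in this way.

\begin{theorem}\label{fail}
Let $n\geq3$. There are a power map $P$ and continuum many uqr maps $f:\R^n\to\R^n$ of polynomial type, with $|f(x)|=|P(x)|=|x|^3$ and $f(x)-P(x)=o(|x|^3)$ as $x\to\infty$, such that
\begin{enumerate}
\item no iterate of any of these maps $f$ is conjugate near infinity to a power map;
\item no two of them are conjugate near infinity.
\end{enumerate}
\end{theorem}

These maps have an irregular postcritical set. In dimension three there is a second, unrelated obstruction. Let $Q$ be the $2$-sphere obtained as the quotient of $\R^2$ by the maps $\xi\mapsto\pm\xi+m$, $m\in\Z^2$. An integer matrix $M$ of positive determinant induces a branched covering $\overline M$ of $Q$; see \cite[Chapter 3]{BM}.

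\begin{theorem}\label{twist}
Let $M$ be an integer $2\times2$ matrix with determinant $d\geq2$ and real irrational eigenvalues. There is a superattracting germ in $\overline{\R^3}$ that is topologically conjugate to the map $(q,t)\mapsto(\overline Mq,\sqrt d\,t)$ of $Q\times(1,\infty)$. The finite critical values of all its iterates lie on four curves, but it is not conjugate near infinity to a power map.
\end{theorem}

We turn to positive results. For a superattracting germ we write
\[
\lambda=d^{1/(n-1)},\qquad \kappa=K^{1/(n-1)}.
\]
The modulus of the B\"ottcher coordinate always has a counterpart.

\begin{theorem}\label{green}
Let $n\geq 3$ and let $f$ be a superattracting germ. There are $p>n$, $C>0$ and a continuous function $u\in W^{1,p}_{loc}$ on a punctured neighbourhood of $\infty$ such that $u\circ f=\lambda u$ and
\begin{equation}\label{ugrowth}
\kappa^{-1}\log\frac{|y|}{|x|}-C\leq u(y)-u(x)\leq\kappa\log\frac{|y|}{|x|}+C
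\end{equation}
whenever $|y|\geq|x|$ and $|x|$ is large.
\end{theorem}

We call the function constructed in the proof a Green function of $f$. Our main positive result says that, along almost all of its levels, the rest of B\"ottcher's theorem is recovered in the limit.

\begin{theorem}\label{asymp}
Let $n\geq3$ and let $f$ be a superattracting germ with Green function $u$. The following holds for almost every sufficiently large $s$. Let $r_k>0$ be such that $u(x)-\lambda^ks$ is bounded for $|x|=r_k$, uniformly in $k$, and put
\[
f_k(x)=f(r_kx)/r_{k+1}.
\]
Then every sequence of integers tending to infinity has a subsequence $(k_i)$ such that, for each $j\in\Z$, the maps $f_{k_i+j}$ converge locally uniformly on $\R^n\setminus\{0\}$ to a map $g_j$. Moreover, there are Zorich maps $Z_j$ with
\begin{equation}\label{chain}
g_j(Z_j(\xi))=Z_{j+1}(\lambda\xi),\qquad \xi\in\R^n,\ j\in\Z .
\end{equation}
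\end{theorem}

By (\ref{ugrowth}) one may take $r_k=|f^k(x)|$ for any $x$ with $u(x)=s$. Equation (\ref{chain}) is the non-autonomous form of (\ref{power}). It also leads to an exact result, which shows that no larger class of homogeneous uqr normal forms could avoid Theorems \ref{fail} and \ref{twist}.

\begin{theorem}\label{homog}
Let $n\geq3$ and let $f:\R^n\to\R^n$ be a non-constant, non-injective uqr map. If there is $\mu>0$ with $f(\rho x)=\rho^\mu f(x)$ for all $\rho>0$ and $x\in\R^n$, then $f$ is a power map.
\end{theorem}

The positive results grow out of the main idea of \cite{FN}, which is to play the local index at infinity against the dilatation by means of Martio's H\"older estimate. We do this for all iterates at once. The index of $f^k$ is $d^k$ and its dilatation is bounded, so its H\"older exponent is $\lambda^k$ up to a bounded factor. This produces the Green function, and it identifies $\lambda^{-k}$ as the scale on which $f^k$ has non-constant limits.

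We do not characterize the germs that are conjugate to power maps, and we leave the following question open. \emph{For $n\geq4$, is there a superattracting germ whose postcritical set is a finite union of images of the branch set, but which is not conjugate near infinity to a power map?}

\begin{rem}\mbox{}
\begin{enumerate}
\item In the plane every uqr map of the sphere is quasiconformally conjugate to a rational map \cite{Hinkkanen}, so B\"ottcher's theorem holds there. Both of our counterexamples use the fact that for $n\geq3$ the branch set of a power map accumulates at infinity.
\item The word ``almost'' cannot be deleted from Theorem \ref{asymp}. An example is given at the end of Section \ref{secfail}.
\item For the maps of Theorem \ref{fail}, the escaping set is the exterior of the unit sphere and the Julia set is that sphere, exactly as for $P$.
\item The germs of Theorem \ref{twist} are topologically homogeneous, so Theorem \ref{homog} has no topological version. The matrix with rows $(2,2)$ and $(1,2)$ gives an example with $d=2$.
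\item In proving Theorem \ref{fail} we let each orbit cross the modified region at most once. This device is standard in quasiconformal surgery, and in higher dimensions it goes back to \cite{IM}.
\item The proof of Theorem \ref{asymp} magnifies an invariant conformal structure at a point of approximate continuity. Tukia \cite{Tukia} used this method for quasiconformal groups, and Martin and Mayer \cite{MM} used it at conical points of the Julia set to recognize Latt\`es maps. Here it is applied in the Fatou set, where there is no recurrence, and the Green function supplies the compactness.
\end{enumerate}
\end{rem}

\section{Results needed for the proofs}

We follow the terminology of \cite{Rickman}, where the facts in this paragraph can be found. A non-constant quasiregular map $f$ is open and discrete, and it is differentiable with positive Jacobian almost everywhere. Images and pre-images of null sets are null. The branch set $B_f=\{x:i(x,f)\geq2\}$ is closed, null and of topological dimension at most $n-2$. The local index is multiplicative under composition. A locally bounded family of $K$-quasiregular maps is normal, and its limits are $K$-quasiregular or constant. If the limit is non-constant then, by degree theory, the approximating maps eventually take each of its values near the corresponding point, and they are eventually injective near a point where the limit is locally injective.

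We write $t(x)=\log|x|$. The set of critical values of $f$ in $\R^n\setminus\{0\}$ is denoted by $V(f)$. The letter $C$ stands for constants that never depend on $k$.

\begin{theorem}[\cite{Martio}, {\cite[Theorem III.4.7]{Rickman}}]\label{martio}
If $f$ is quasiregular and non-constant near $x$, then $|f(y)-f(x)|\leq C|y-x|^\alpha$ for $y$ near $x$, where $\alpha=(i(x,f)/K_I(f))^{1/(n-1)}$.
\end{theorem}

Behind this estimate lie two capacity inequalities, which we also need. For a condenser $E=(\Omega,F)$, with $F$ a compact subset of the open set $\Omega$, put $\md E=(\omega_{n-1}/\capa E)^{1/(n-1)}$, where $\omega_{n-1}$ is the area of the unit sphere. Thus the condenser bounded by the spheres $t=a$ and $t=b$ has modulus $|b-a|$.

\begin{theorem}[{\cite[Theorems II.10.9 and II.10.11]{Rickman}}]\label{cap}
Let $f$ be non-constant and $K$-quasimeromorphic, and let $E=(\Omega,F)$ be a condenser in its domain.
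\begin{enumerate}
\item If each point of $f(F)$ has at least $N$ pre-images in $F$, counted with local index, then $\capa f(E)\leq (K/N)\capa E$.
\item If $f:\Omega\to f(\Omega)$ is proper of degree $N$, then $\capa E\leq KN\capa f(E)$.
\end{enumerate}
\end{theorem}

The next lemma follows from the extremal property of the Teichm\"uller ring.

\begin{lemma}[{\cite[\S7]{Vuorinen}}]\label{teich}
There is a constant $c_n$ with the following property. If $F$ is a continuum containing $y$ and $\infty$, and the complement of $\Omega\supset F$ is a continuum containing $0$ and $x\neq0$, then
\[
\md(\Omega,F)\leq\max\{t(y)-t(x),0\}+c_n .
\]
\end{lemma}

If $g$ is $K$-quasiregular and omits $0$, then $\log|g|$ is $\mathcal A$-harmonic, with structure constants depending only on $n$ and $K$. The Caccioppoli and reverse H\"older inequalities therefore give the following.

\begin{lemma}[{\cite[Chapters 3 and 14]{HKM}}]\label{higher}
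There are $p>n$ and $C$, depending only on $n$ and $K$, such that if $g:B(x,4r)\to\R^n\setminus\{0\}$ is $K$-quasiregular and $v$ is a constant multiple of $\log|g|$, then
\[
\Big(r^{p-n}\int_{B(x,r)}|\nabla v|^p\Big)^{1/p}\leq C\operatorname*{osc}_{B(x,4r)}v .
\]
\end{lemma}

Let $\mathcal S$ be the space of positive definite symmetric $n\times n$ matrices of determinant one, with its complete invariant metric of non-positive curvature. A matrix $T$ with $\det T>0$ acts isometrically on $\mathcal S$ by $T^*H=(\det T)^{-2/n}\,T^{\top}HT$. A \emph{conformal structure} is a bounded measurable map $G$ into $\mathcal S$, and its pull-back is $(f^*G)(x)=f'(x)^*G(f(x))$. The next lemma is a local version of a theorem of Iwaniec and Martin \cite{IM}, based on an idea of Tukia \cite{Tukia}.

\begin{lemma}\label{structure}
A superattracting germ $f:U\to U$ admits a conformal structure $G$ on $U$ with $f^*G=G$ almost everywhere. If $f$ is homogeneous as in Theorem \ref{homog}, we may take $G(\rho x)=G(x)$ for all $\rho>0$.
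\end{lemma}

\begin{proof}
For almost every $x$, the matrices $G_k(x)=(f^k)'(x)^*I$ lie in a fixed bounded subset of $\mathcal S$ and satisfy $G_{k+1}(x)=f'(x)^*G_k(f(x))$. Because the curvature is non-positive, the function $H\mapsto\limsup_k\operatorname{dist}(H,G_k(x))$ has a unique minimizer $G(x)$. It is bounded and measurable in $x$. This minimizer commutes with isometries and is unchanged by a shift of the sequence, so $f^*G=G$. In the homogeneous case $G_k(\rho x)=G_k(x)$ for every $k$.
\end{proof}

Finally we record the property of power maps that the maps of Theorem \ref{fail} will violate. If $Z$ is a Zorich map with group $\Gamma$, we write $\Gamma_\xi$ for the stabilizer of $\xi$, so that $i(\xi,Z)=|\Gamma_\xi|$.

\begin{lemma}\label{finite}
Let $Z$ be a Zorich map. Only finitely many sets occur as $V(F)$, where $F$ is a quasiregular self-map of $\R^n\setminus\{0\}$ with $F\circ Z'=Z$ for some Zorich map $Z'$. In particular, if $P$ is a power map, then $V(P^{k+1})=V(P^k)$ for all large $k$.
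\end{lemma}

\begin{proof}
Let $\Gamma$ and $\Gamma'$ be the groups of $Z$ and $Z'$. Each element of $\Gamma'$ preserves $Z$, so it agrees with an element of $\Gamma$ on an open set and hence belongs to $\Gamma$. By cocompactness $\Gamma'$ has finite index in $\Gamma$, and $F$ is a proper map whose degree is this index. The fibre of $F$ over $Z(\xi)$ is in bijection with $\Gamma'\backslash\Gamma/\Gamma_\xi$, and $Z(\xi)$ is a critical value exactly when this fibre has fewer points than the degree. For a given $F$, the condition depends only on the conjugacy class of $\Gamma_\xi$ in $\Gamma$. There are finitely many such classes, which proves the first claim.

For the second, note that $P^k\circ(Z\circ A^{-k})=Z$ and that the sets $V(P^k)$ increase with $k$.
\end{proof}

\section{Proof of Theorem \ref{fail}}\label{secfail}

We begin with the standard power map. Map the cube $[0,1]^{n-1}$ onto a hemisphere of the unit sphere by a bi-Lipschitz homeomorphism, and extend this by reflection to a map $\psi$ on $\R^{n-1}$. With a suitable choice of orientation, $Z(\xi)=e^{\xi_n}\psi(\xi_1,\dots,\xi_{n-1})$ is a Zorich map. Its group $\Gamma$ consists of the products of an even number of reflections in the hyperplanes $\xi_i=m$, where $i<n$ and $m\in\Z$. Define $P$ by $P(Z(\xi))=Z(3\xi)$. Then $|P(x)|=|x|^3$ and $P(\rho x)=\rho^3P(x)$ for $\rho>0$.

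The stabilizer $\Gamma_\xi$ is non-trivial exactly when at least two of $\xi_1,\dots,\xi_{n-1}$ are integers. Let $\Pi$ be the image of the set of such points under $Z$. It is a union of rays, it is null, and it is non-empty because $n\geq3$. We claim that
\begin{equation}\label{VP}
V(P^k)=\Pi\qquad\text{for all }k\geq1 .
\end{equation}
The index of $P^k$ at $Z(3^{-k}\xi)$ is $|\Gamma_\xi|/|\Gamma_{3^{-k}\xi}|$, which gives one inclusion. For the other, take $Z(\xi)\in\Pi$. Since $\Gamma$ contains the translations by $2\Z^{n-1}$, we may assume that none of $\xi_1,\dots,\xi_{n-1}$ lies in $3\Z$. Then $\Gamma_{3^{-k}\xi}$ is trivial and the index exceeds one.

The set $\bigcup_{a\geq0}P^{-a}(\Pi)$ is again a null union of rays. Fix a unit vector $e\in\Pi$, and choose unit vectors $e_j\to e$ outside this set. Choose smooth paths $O_j:\R\to SO(n)$ which equal $I$ outside $[5/4,7/4]$, satisfy $O_j(3/2)e=e_j$, and tend to $I$ in $C^1$.

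For $j\geq1$ let $I_j=(3^j+1,3^j+2)$. If $a\geq1$, the interval $3^aI_j$ lies strictly between $I_{j+a}$ and $I_{j+a+1}$. It follows that the intervals $3^aI_j$, with $a\geq0$ and $j\geq1$, are pairwise disjoint. Given an infinite set $S\subset\N$, define
\[
\Phi_S(x)=\begin{cases}O_j(t(x)-3^j)\,x&\text{if }t(x)\in I_j\text{ for some }j\in S,\\ x&\text{otherwise,}\end{cases}
\]
and put $f_S=\Phi_S\circ P$. The map $\Phi_S$ is bi-Lipschitz and preserves $|x|$. Hence $f_S$ is quasiregular of polynomial type, $|f_S(x)|=|x|^3$ and $f_S(x)-P(x)=o(|x|^3)$.

Since $t\circ f_S=3t$, the values of $t$ along an orbit lie in $\bigcup_jI_j$ at most once. So, locally, $f_S^k$ is either $P^k$ or $P^a\circ\Phi_S\circ P^{k-a}$ with $0\leq a<k$. As $P$ is uqr, so is $f_S$.

The same description, together with (\ref{VP}), determines $V(f_S^k)$ for $k\geq1$ on each sphere $\{t=\tau\}$:
\begin{itemize}
\item if $\tau\in I_j$ with $j\in S$, it is $\Phi_S(\Pi)$;
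\item if $\tau\in3^aI_j$ with $j\in S$ and $a\geq1$, it is $\Pi$ for $k\leq a$, and it is $\Pi\cup P^a(\Phi_S(\Pi))$ for $k>a$;
\item for all other $\tau$ it is $\Pi$.
\end{itemize}
The set $\Phi_S(\Pi)$ contains the point $x_j=\exp(3^j+3/2)\,e_j$ for each $j\in S$, and $P^a(x_j)\notin\Pi$. Thus, for every $a\geq1$,
\begin{equation}\label{newvalues}
\{P^a(x_j):j\in S\}\subset V(f_S^{a+1})\setminus V(f_S^a)\subset\bigcup_{j\in S}\{x:t(x)\in3^aI_j\}.
\end{equation}

Suppose that $h$ conjugates two maps $f$ and $g$ of polynomial type near infinity. Pre-images of large points are large, so for each $k$ the sets $h(V(f^k))$ and $V(g^k)$ agree near infinity. By (\ref{newvalues}), no two of the increasing sets $V(f_S^k)$ agree near infinity. Lemma \ref{finite} therefore shows that no iterate of $f_S$ is conjugate near infinity to a power map. This proves (i).

For (ii), let $S$ and $S'$ be infinite sets of perfect squares, and suppose that $h$ conjugates $f_S$ to $f_{S'}$ near infinity. The positive continuous function $t(h(x))/t(x)$ is invariant under $f_S$. Near infinity it is therefore bounded above and below, by its extreme values on one shell $\tau\leq t\leq3\tau$. Applying (\ref{newvalues}) with $a=1$, we find that each large element of $S$ lies within a bounded distance of $S'$, and conversely. As both sets consist of squares, they differ by a finite set. There are continuum many infinite sets of squares modulo finite sets, and this completes the proof.

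\medskip
We can now justify Remark (ii). Take $S=\N$, and let all the paths $O_j$ equal $O_1$. The resulting map $f$ is still uqr, and the construction in Section \ref{secgreen} gives $u=t$. If $s$ is a power of $3$ and $r_k=\exp(3^ks)$, then $f_k$ converges to $g=\Phi\circ P$, where $\Phi(x)=O_1(t(x))x$. The intervals $3^a(1,2)$ are disjoint, so the computation above shows that the sets $V(g^k)$ are all different. If (\ref{chain}) held, we would have $g^k(Z_{-k}(3^{-k}\xi))=Z_0(\xi)$ for every $k$, contrary to Lemma \ref{finite}.

\section{Proof of Theorem \ref{twist}}

Give $Q$ its flat metric with four cone points. It is bi-Lipschitz equivalent to the unit sphere, so polar coordinates identify the Riemannian product $Q\times\R$ quasiconformally with $\R^3\setminus\{0\}$. We put $\lambda=\sqrt d$ and $F(q,t)=(\overline Mq,\lambda t)$.

The ring $\Z[M]$ is an order in a real quadratic field, so it contains a unit of infinite order. The square of this unit is a matrix $W\in SL_2(\Z)$ that commutes with $M$. In a common eigenbasis,
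\[
W=\operatorname{diag}(b,b^{-1}),\qquad M=\pm\lambda\operatorname{diag}(b^\theta,b^{-\theta}),
\]
where $b>1$ and $\theta$ is real and non-zero. Consequently
\begin{equation}\label{bounded}
\|(\lambda^{-k}W^{-j}M^k)^{\pm1}\|\leq C\qquad\text{whenever }|j-k\theta|\leq1 .
\end{equation}

The map $\overline W$ is a sense-preserving piecewise linear homeomorphism of a $2$-sphere. Hence there is a piecewise linear isotopy $\beta_\sigma$, $0\leq\sigma\leq1$, from the identity to $\overline W^{-1}$ (see \cite[Chapter 3]{RS}); it is allowed to move the cone points. In particular, $(q,\sigma)\mapsto(\beta_\sigma(q),\sigma)$ is bi-Lipschitz. Extend the isotopy to all real parameters by setting $\beta_{i+\sigma}=\beta_\sigma\circ\overline W^{-i}$ for $i\in\Z$. On $Q\times(1,\infty)$ define
\[
\tau(t)=\theta\log_\lambda t,\qquad H(q,t)=(\beta_{\tau(t)}(q),t),\qquad f=H\circ F\circ H^{-1}.
\]

We check that $f$ is uqr. Write $\tau(t)=i+\sigma$ and $\tau(\lambda^kt)=i+j+\sigma'$, with $i,j\in\Z$ and $\sigma,\sigma'\in[0,1)$. Then $|j-k\theta|\leq1$ and
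\[
f^k(q,t)=\big(\beta_{\sigma'}\circ\overline{W^{-j}M^k}\circ\beta_\sigma^{-1}(q),\ \lambda^kt\big).
\]
On a shell where $i$ and $j$ are constant, this expresses $f^k$ as a composition of three maps. The first and the last are locally bi-Lipschitz with uniform constants, because $\tau'$ is bounded on $(1,\infty)$. The middle one is $(q,t)\mapsto(\overline{W^{-j}M^k}q,\lambda^kt)$, whose dilatation is bounded by (\ref{bounded}). Since $f^k$ is locally Lipschitz and the boundaries of the shells are null, $f^k$ is $K$-quasiregular with $K$ independent of $k$. The singularity at infinity is removable and $i(\infty,f)=d$, so $f$ is a superattracting germ. The critical values of $F^k$ lie on the four lines over the cone points, and so those of $f^k$ lie on four curves.

Suppose that $h$ conjugates $F$ near infinity to a power map $P$, given by (\ref{power}). Put $\nu_P(Z(\xi))=|\Gamma_\xi|$, and let $\nu_F$ be $2$ on the four lines and $1$ elsewhere. Since $\Gamma$ is a sense-preserving plane crystallographic group, $\nu_P$ exceeds $1$ only on finitely many curves, each of which has one point at each height $\xi_n$. We have
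\[
i(x,P^k)=\nu_P(P^k(x))/\nu_P(x).
\]
The pre-images of a point under $P^k$ all have the same height, and their indices are bounded and add up to the degree of $P^k$. So, once $k$ is large, every point $y\neq0$ has a pre-image at which $\nu_P=1$. Then $\nu_P(y)$ is the largest index of $P^k$ over $y$. The same holds for $F$, and therefore $\nu_P\circ h=\nu_F$ near infinity. Thus $\Gamma$ has exactly four cone points, all of order two, and its translation subgroup $\Gamma_0$ has index two.

The fundamental group of the complement of the four lines in $Q\times(t,\infty)$ is generated by their meridians. Hence there is only one double cover branched along all four of them. It follows that $h$ lifts to a homeomorphism between neighbourhoods of the upper ends of $(\R^2/\Z^2)\times\R$ and $\R^3/\Gamma_0$. Up to the deck involution, this lift conjugates $(\xi,t)\mapsto(M\xi,\lambda t)$ to the map induced by $A$. The first homology group of either end is $\Z^2$, and the involution acts on it as $-1$. So one of $\pm M$ is conjugate to the horizontal linear part of $A$, which is a similarity. This is impossible, since the eigenvalues of $M$ have different moduli.

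\section{Proof of Theorem \ref{green}}\label{secgreen}

The first step is that of \cite{FN}. Choose $N$ with $d^N>K$. After inversion in the unit sphere, Theorem \ref{martio} applies to $f^N$ with an exponent greater than one. Hence $|f^N(x)|>2|x|$ for large $|x|$. Since $f,\dots,f^{N-1}$ are continuous and fix $\infty$, all orbits that start close enough to $\infty$ remain in any prescribed neighbourhood of it.

We can therefore choose $t_0>0$ such that the ball $D=\{t>t_0\}\cup\{\infty\}$ has the following properties: $\overline D\subset U$ and $f^N(\overline D)\subset D$; and for every $k\geq 0$ we have $t\circ f^k>0$ on $\overline D$, while $\infty$ is the only pole of $f^k$ in $\overline D$. On $\overline D$ put
\[
u_k=\lambda^{-k}\,t\circ f^k .
\]
The following lemma is a form of Martio's estimate that is uniform in $k$.

\begin{lemma}\label{uniform}
There are $t_1>t_0$ and $C$ such that, for all $k\geq 0$, we have $0<u_k\leq C$ on $\{t=t_1\}$ and
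\begin{equation}\label{ukgrowth}
\kappa^{-1}(t(y)-t(x))-C\leq u_k(y)-u_k(x)\leq\kappa(t(y)-t(x))+C
\end{equation}
whenever $t_1\leq t(x)\leq t(y)<\infty$.
\end{lemma}

\begin{proof}
Let $M_k=\max_{\partial D}u_k$ and take $b>a>M_k$. Put $\Omega_a=\{u_k>a\}$ and $F_b=\{u_k\geq b\}$. The map $f^k$ sends $\Omega_a$ properly to the ball $\{t>\lambda^ka\}\cup\{\infty\}$. Each component of $\Omega_a$ is mapped onto this ball, and so contains $\infty$. Thus $\Omega_a$ is connected and the degree is $d^k$. The set $F_b$ is a decreasing intersection of continua $\overline{\Omega_{a}}$, so it is a continuum. Since $f^k$ is open, $u_k$ has no local minimum in $D$, and so the complement of $\Omega_a$ in $\overline{\R^n}$ is a continuum too.

The image of the condenser $(\Omega_a,F_b)$ has modulus $\lambda^k(b-a)$. As $d^k=\lambda^{k(n-1)}$, Theorem \ref{cap} gives
\[
\kappa^{-1}(b-a)\leq\md(\Omega_a,F_b)\leq\kappa(b-a).
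\]
Let $\ell_k(a)$ be the maximum of $t$ on $\{u_k\leq a\}$, and let $m_k(b)$ be the minimum of $t$ on $F_b$. Comparison with a round ring, and Lemma \ref{teich}, give respectively
\begin{align}
m_k(b)-\ell_k(a)&\leq\kappa(b-a),\label{e1}\\
\kappa^{-1}(b-a)&\leq\max\{m_k(b)-\ell_k(a),0\}+c_n.\label{e2}
\end{align}
Next apply Theorem \ref{cap}(i) to the condenser $(D,F_b)$. Its modulus is at least $m_k(b)-t_0$. The modulus of its image is at most $\lambda^kb$, because $t>0$ on $f^k(D)$. Hence
\begin{equation}\label{e3}
m_k(b)\leq t_0+\kappa b .
\end{equation}

We now bound $M_k$. Take $b=u_k(x)$ in (\ref{e2}), use $\ell_k(a)\geq t_0$, and let $a$ decrease to $M_k$. This gives
\begin{equation}\label{e4}
u_k(x)\leq M_k+\kappa(t(x)-t_0+c_n)
\end{equation}
when $u_k(x)>M_k$, and (\ref{e4}) is trivial for the other $x\in\overline D$. Applying it on the compact set $f^N(\partial D)$, and using $u_k\circ f^N=\lambda^Nu_{k+N}$, we obtain $\lambda^NM_{k+N}\leq M_k+C$. So $M=\sup_kM_k$ is finite, and by (\ref{e4}) the $u_k$ are uniformly bounded on each sphere in $D$ centred at the origin.

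Put $L=\kappa(c_n+1)$. By (\ref{e2}),
\begin{equation}\label{e5}
\ell_k(a)<m_k(a+L)\qquad\text{for }a>M .
\end{equation}
Together with (\ref{e3}), this provides $t_1$, independent of $k$, such that $u_k>M+L$ on $\{t\geq t_1\}$. Let $x$ and $y$ be finite points of this set, labelled so that $a=u_k(x)\leq b=u_k(y)$. By (\ref{e5}) and (\ref{e1}),
\[
|t(y)-t(x)|\leq\ell_k(b)-m_k(a)\leq m_k(b+L)-\ell_k(a-L)\leq\kappa(b-a+2L).
\]
If $b-a\geq L$, then (\ref{e2}) also gives
\[
t(y)-t(x)\geq m_k(b)-\ell_k(a)\geq\kappa^{-1}(b-a)-c_n .
\]
When $b-a<L$, both $b-a$ and $|t(y)-t(x)|$ are bounded, and (\ref{ukgrowth}) holds for the two points in either order. When $b-a\geq L$, we have $t(y)>t(x)$, and (\ref{ukgrowth}) follows from the last two displays.
\end{proof}

By Lemma \ref{uniform}, the oscillation of $u_k$ on $B(x,|x|/2)$ is bounded independently of $k$ and $x$, provided that $t(x)>t_1+1$. Lemma \ref{higher} and Morrey's inequality then show that the $u_k$ are bounded in $W^{1,p}_{loc}$ on $\{t>t_1+1\}$, and that
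\begin{equation}\label{holder}
|u_k(y)-u_k(x)|\leq C\big(|y-x|/|x|\big)^{1-n/p}\qquad\text{for }|y-x|<|x|/8 .
\end{equation}
The averages $U_m=(u_0+\dots+u_{m-1})/m$ satisfy the same estimates. So a subsequence of them converges, locally uniformly and weakly in $W^{1,p}_{loc}$, to a function $u$ which satisfies (\ref{ugrowth}) and (\ref{holder}). Finally, $u_k\circ f=\lambda u_{k+1}$ gives
\[
U_m\circ f-\lambda U_m=\lambda(u_m-u_0)/m\to0 .
\]
Hence $u\circ f=\lambda u$ near infinity, and the theorem is proved.

\section{Proof of Theorem \ref{asymp}}

Liouville's theorem enters through the following lemma.

\begin{lemma}\label{rigid}
Let $\zeta_k$ and $\zeta_k'$ be $K'$-quasiregular maps, defined on balls exhausting $\R^n$, which converge locally uniformly to non-constant maps $Z$ and $Z'$. Suppose that there are conformal structures $H_k$ such that $\zeta_k^*H_k$ and $(\zeta_k')^*H_k$ tend to $I$ locally in measure, and a function $w$ such that
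\[
w(Z(\xi))=w(Z'(\xi))=\xi_n\qquad\text{for all }\xi\in\R^n.
\]
If $Z(a)=Z'(b)$, where $a\notin B_Z$ and $b\notin B_{Z'}$, then there is a sense-preserving isometry $\sigma$, preserving $\xi_n$, with $\sigma(a)=b$ and $Z'\circ\sigma=Z$ on $\R^n$.
\end{lemma}

\begin{proof}
Using the inverse branches near $b$, define $\sigma=(Z')^{-1}\circ Z$ and, for large $k$, $\sigma_k=(\zeta'_k)^{-1}\circ\zeta_k$ on a neighbourhood of a small closed ball $B$ about $a$. The $\sigma_k$ are $K'^2$-quasiconformal and converge uniformly to $\sigma$. They pull $(\zeta_k')^*H_k$ back to $\zeta_k^*H_k$.

Let $\epsilon>0$. If $\delta$ is small enough, then $|\sigma_k'|^n\leq(1+\epsilon)J_{\sigma_k}$ almost everywhere outside the set $E_k\subset B$ on which $\zeta_k^*H_k(\xi)$ or $(\zeta'_k)^*H_k(\sigma_k(\xi))$ is further than $\delta$ from $I$. The Jacobians $J_{\sigma_k}$ are equi-integrable on $B$ by Gehring's theorem \cite{Gehring}, so the measure $|\sigma_k(E_k)|$ tends to zero. By lower semicontinuity,
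\[
\int_B|\sigma'|^n\leq\liminf_{k\to\infty}\big((1+\epsilon)|\sigma_k(B)|+K'^2|\sigma_k(E_k)|\big)\leq(1+\epsilon)\int_BJ_\sigma .
\]
Thus $\sigma$ is $1$-quasiconformal in $B$, and by Liouville's theorem \cite[Chapter 5]{IMbook} it is a M\"obius map. The hypothesis on $w$ gives $\sigma(\xi)_n=\xi_n$. Taking gradients, we see that the conformal factor of $\sigma$ is $1$. So $\sigma$ is the restriction of an isometry of $\R^n$ preserving $\xi_n$, which we also call $\sigma$.

The set $Y=\R^n\setminus(B_Z\cup\sigma^{-1}(B_{Z'}))$ is connected and dense, since its complement has dimension at most $n-2$. Let $Y_0\neq\emptyset$ be the open set of points of $Y$ near which $Z'\circ\sigma=Z$. If $a'\in Y\cap\overline{Y_0}$, the argument above applies to $a'$ and $\sigma(a')$. It gives an isometry $\tilde\sigma$ with $\tilde\sigma(a')=\sigma(a')$ and $Z'\circ\tilde\sigma=Z$ near $a'$. As $Z'$ is injective near $\sigma(a')$, the two isometries agree on an open subset of $Y_0$, and so they are equal. Hence $a'\in Y_0$. It follows that $Y_0=Y$, and continuity finishes the proof.
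\end{proof}

Let $G$ be the conformal structure of Lemma \ref{structure}. We work so close to infinity that the estimates of Section \ref{secgreen} hold along entire forward orbits. Call $x_0$ \emph{good} if $G$ is approximately continuous at $x_0$ and $u$ is differentiable at $x_0$ with $\nabla u(x_0)\neq0$.

Since $u\in W^{1,p}_{loc}$ with $p>n$, it is differentiable almost everywhere. By Fubini's theorem there is a ray from the origin on which $u$ is locally absolutely continuous, and at almost every large point of which $u$ is differentiable and $G$ is approximately continuous. On this ray, the points that are not good lie in the union of a null set and the set where the derivative of $u$ along the ray vanishes. Their image under $u$ is therefore null. As $u\to\infty$ along the ray, almost every large $s$ equals $u(x_0)$ for some good point $x_0$. Fix such $s$ and $x_0$.

Choose a linear map $T$ with positive determinant such that $T^*G(x_0)=I$ and $\nabla u(x_0)\cdot T\xi=\xi_n$. Put
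\[
\zeta_k(\xi)=\frac{f^k(x_0+\lambda^{-k}T\xi)}{r_k},\qquad w_k(x)=u(r_kx)-\lambda^ks,\qquad H_k(x)=G(r_kx).
\]
The $\zeta_k$ have uniformly bounded dilatation and are defined on balls exhausting $\R^n$. Directly from the definitions,
\begin{equation}\label{relations}
f_k(\zeta_k(\xi))=\zeta_{k+1}(\lambda\xi),\qquad w_{k+1}\circ f_k=\lambda w_k .
\end{equation}
Because $x_0$ is good and $G$ is invariant, we also have
\begin{align}
w_k(\zeta_k(\xi))&=\lambda^k\big(u(x_0+\lambda^{-k}T\xi)-u(x_0)\big)\to\xi_n,\label{height}\\
\zeta_k^*H_k(\xi)&=T^*G(x_0+\lambda^{-k}T\xi)\to I,\label{flat}
\end{align}
the first locally uniformly and the second locally in measure.

The functions $w_k$ are uniformly bounded on the unit sphere, so (\ref{ugrowth}) gives
\begin{equation}\label{wproper}
\kappa^{-1}|t(x)|-C\leq|w_k(x)|\leq\kappa|t(x)|+C
\end{equation}
wherever $w_k$ is defined. By (\ref{holder}) they are locally equicontinuous. Equations (\ref{relations}), (\ref{height}) and (\ref{wproper}) show that the $\zeta_k$ and the $f_k$ map compact sets into compact subsets of $\R^n\setminus\{0\}$, uniformly for large $k$. A diagonal argument now gives a subsequence along which, for every $j\in\Z$,
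\[
\zeta_{k_i+j}\to Z_j,\qquad f_{k_i+j}\to g_j,\qquad w_{k_i+j}\to w^{(j)}
\]
locally uniformly. The first relation in (\ref{relations}) becomes (\ref{chain}).

It remains to show that each $Z=Z_j$ is a Zorich map. Write $w=w^{(j)}$. By (\ref{height}) we have $w(Z(\xi))=\xi_n$, so $Z$ is a non-constant quasiregular map into $\R^n\setminus\{0\}$. The function $w$ inherits (\ref{wproper}), and by (\ref{ugrowth}) it tends to $+\infty$ at $\infty$ and to $-\infty$ at $0$. Let $\Gamma$ be the group of sense-preserving isometries $\gamma$ that preserve $\xi_n$ and satisfy $Z\circ\gamma=Z$. It is discrete, because $Z$ is injective on some ball.

We claim that the fibres of $Z$ are the orbits of $\Gamma$. Suppose that $Z(a)=Z(b)$. Since $Z$ is open and $Z(B_Z)$ is null, there are $a_i\to a$ and $b_i\to b$ with $Z(a_i)=Z(b_i)\notin Z(B_Z)$. In view of (\ref{flat}), Lemma \ref{rigid} applies with $Z'=Z$ and gives $\gamma_i\in\Gamma$ with $\gamma_i(a_i)=b_i$. By discreteness $(\gamma_i)$ has a constant subsequence, and so $b\in\Gamma a$.

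Next we show that $\Gamma$ acts cocompactly on $\{\xi_n=0\}$. If not, this hyperplane contains points $a_1,a_2,\dots$ whose orbits are at mutual distances greater than $2$. The sets $Z(B(a_i,1))$ are then pairwise disjoint. The maps $\xi\mapsto Z(a_i+\xi)$ are locally uniformly bounded away from $0$ and $\infty$ by (\ref{wproper}), so a subsequence converges to a map $Z_\infty$. It satisfies $w(Z_\infty(\xi))=\xi_n$, and so it is not constant. But then $Z_\infty(0)\in Z(B(a_i,1))$ for infinitely many $i$, which is a contradiction.

Finally, $Z(\xi)$ tends to $\infty$ as $\xi_n\to+\infty$ and to $0$ as $\xi_n\to-\infty$. By cocompactness, the map $\R^n/\Gamma\to\R^n\setminus\{0\}$ induced by $Z$ is proper. It is also open, and hence surjective. This proves Theorem \ref{asymp}.

\section{Proof of Theorem \ref{homog}}

If $f$ vanished at a point other than $0$, it would vanish on a ray, contrary to discreteness. So $f$ is of polynomial type, and it is a superattracting germ whose index $d$ at infinity is its degree. Homogeneity gives
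\[
u_k(\rho x)=u_k(x)+(\mu/\lambda)^k\log\rho ,
\]
and Lemma \ref{uniform} forces $\mu=\lambda$. Therefore $u(\rho x)=u(x)+\log\rho$, and we use this identity to extend $u$ to $\R^n\setminus\{0\}$.

Take $s$ and $x_0$ as in the last section, and let $r_k=\exp(\lambda^ks)$. These radii are admissible in Theorem \ref{asymp}, because $u-t$ is bounded. With $G$ invariant under dilations, as Lemma \ref{structure} allows, we have
\[
f_k=f,\qquad w_k=u,\qquad H_k=G\qquad\text{for every }k .
\]
So Theorem \ref{asymp} gives Zorich maps $Z_0$ and $Z_1$ with $f(Z_0(\xi))=Z_1(\lambda\xi)$ and $u(Z_0(\xi))=u(Z_1(\xi))=\xi_n$.

Both maps are surjective, so they have a common value that is a critical value of neither. Since $H_k$ does not depend on $k$, we may apply Lemma \ref{rigid} to the sequences $\zeta_{k_i+1}$ and $\zeta_{k_i}$. It yields a sense-preserving isometry $\sigma$, preserving $\xi_n$, with $Z_1=Z_0\circ\sigma$. Put $A(\xi)=\sigma(\lambda\xi)$. Then $f\circ Z_0=Z_0\circ A$ and $A(\xi)_n=\lambda\xi_n$. If $\gamma$ belongs to the group $\Gamma$ of $Z_0$, then
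\[
Z_0\circ A\gamma A^{-1}=f\circ Z_0\circ\gamma A^{-1}=f\circ Z_0\circ A^{-1}=Z_0 ,
\]
so $A\gamma A^{-1}\in\Gamma$. Hence $f$ is a power map.

\end{document}
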